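\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cdt}{\mathrm{cdt}}
\newcommand{\sct}{\mathrm{sct}}
\newcommand{\inp}{\mathrm{inp}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On Shelah's Questions about Tree Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the uncountable cardinals $\kappa$ such that $\kappa_{\cdt}=\kappa_{\sct}+\kappa_{\inp}$ in every theory with $\kappa_{\cdt}=\kappa^+$. Every Ramsey cardinal has this property, and every cardinal with this property is weakly inaccessible and J\'onsson. In particular, ZFC proves that the equality fails in a stable theory of size $\aleph_1$. We also determine all possible infinite values of the sequence $(\kappa^n_{\sct})_{n\geq 1}$. This answers Shelah's question whether $\kappa_{\sct}$ is computed in one variable: it is for countable theories, and it is not in general.
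\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Shelah, a theory with the tree property $\TP$ has one of its two extreme forms, $\TP_1$ or $\TP_2$ \cite[III.7.11]{Sh}. Each of these properties concerns a single formula. If the formula may change from level to level, one obtains configurations that occur even in stable theories. The least depth they cannot reach is then an invariant of the theory, denoted $\kappa_{\cdt}$, $\kappa_{\sct}$ and $\kappa_{\inp}$ in the three cases. Shelah asked \cite[Question III.7.14]{Sh} whether his theorem extends to the equality
\begin{equation}\tag{$*$}
\kappa_{\cdt}(T)=\kappa_{\sct}(T)+\kappa_{\inp}(T),
\end{equation}
and whether the infinite values of $\kappa_{\sct}$ can be computed from formulas in one free variable. The latter is true for $\kappa_{\cdt}$ by \cite{Sh} and for $\kappa_{\inp}$ by \cite{Ch}.

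Chernikov and N.~Ramsey \cite{CR} proved $(*)$ for countable theories. They also showed that $\kappa^n_{\sct}\geq\aleph_1$ and $\kappa^n_{\sct}=\infty$ each pass from $n$ variables to one, and left the other cases of the second question open, including that of $\aleph_0$. Later N.~Ramsey \cite{Ra} constructed a stable counterexample to $(*)$ with $\kappa_{\cdt}=\kappa^+$ from the coloring principle $\mathrm{Pr}_1(\kappa,\kappa,2,\aleph_0)$, for $\kappa$ regular and uncountable. This principle holds, for instance, when $\kappa$ is the double successor of a regular cardinal \cite{Sh572} and when $\kappa=\lambda^+=2^\lambda$ \cite{Ga}. At $\aleph_1$ it contradicts $\mathrm{MA}_{\aleph_1}$. These results do not decide whether $(*)$ can hold for all theories of size $\aleph_1$, or whether the positive theorem of \cite{CR} has an analogue at any uncountable depth.

In Sections \ref{sec:graphs} and \ref{sec:equality} we show, for uncountable $\kappa$, that $(*)$ holds for all theories with $\kappa_{\cdt}=\kappa^+$ if and only if it holds for the stable ones, if and only if $\kappa$ satisfies a partition property for finite graphs (Theorem \ref{thm:main}). Moreover,
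\[
\kappa\text{ is Ramsey}\ \Longrightarrow\ (*)\text{ holds at }\kappa^+\ \Longrightarrow\ \kappa\text{ is weakly inaccessible and J\'onsson}.
\]
So there are counterexamples in ZFC for every successor or singular $\kappa$, and the validity of $(*)$ at $\kappa^+$ for some uncountable $\kappa$ has exactly the consistency strength of a Ramsey cardinal. We do not decide whether the partition property is equivalent in ZFC to being Ramsey. When $\kappa_{\cdt}$ is an uncountable limit cardinal we obtain only a sufficient condition for $(*)$.

The second question is answered completely. In Section \ref{sec:finite} we show that a cdt-pattern of depth $2^d-1$ always yields an sct-pattern of depth $d$, and that this bound is optimal. This removes $\kappa_{\inp}$ from the $\aleph_0$ case of the theorem of \cite{CR} and gives a positive answer for countable theories. In Section \ref{sec:variables} we show that every nondecreasing sequence of uncountable cardinals is $(\kappa^n_{\sct}(T))_{n\geq1}$ for some simple $T$ (Theorem \ref{thm:spectrum}).

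Our counterexamples to $(*)$ build on \cite{Ra}. From there we take the idea of a sort of objects mapping into the levels of a tree, and the use of $\Delta$-systems of finite reducts. The new feature is that the maps are partial, and that the constraint on two of them may depend on which others are defined. This lets us use functions of any finite arity in place of colorings of pairs.

\section{Preliminaries on patterns and generic theories}

Throughout, $T$ is a complete theory with monster model $\M$, and $x$ is a finite tuple of variables. We write $\eta\perp\nu$ for incomparability of sequences. For sets of ordinals, $s<t$ means that every element of $s$ is below every element of $t$.

\begin{defn}
Let $\delta$ be a cardinal, possibly finite, and let $\varphi_\alpha(x;y_\alpha)$, $\alpha<\delta$, be formulas. A \emph{tree} for them consists of tuples $a_\eta$, for $\eta\in\omega^{\alpha+1}$ and $\alpha<\delta$, such that $\{\varphi_\alpha(x;a_{\rho|(\alpha+1)}):\alpha<\delta\}$ is consistent for each $\rho\in\omega^\delta$. The following are patterns of \emph{depth} $\delta$.
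\begin{enumerate}
\item A \emph{cdt-pattern} is a tree with numbers $n_\alpha<\omega$ such that $\{\varphi_\alpha(x;a_{\eta\frown k}):k<\omega\}$ is $n_\alpha$-inconsistent for each $\eta\in\omega^\alpha$.
\item An \emph{sct-pattern} is a tree in which $\varphi_\alpha(x;a_\eta)\wedge\varphi_\beta(x;a_\nu)$ is inconsistent whenever $\eta\in\omega^{\alpha+1}$, $\nu\in\omega^{\beta+1}$ and $\eta\perp\nu$.
\item An \emph{inp-pattern} is an array $(a_{\alpha,k})_{\alpha<\delta,k<\omega}$ with numbers $n_\alpha<\omega$ such that each $\{\varphi_\alpha(x;a_{\alpha,k}):k<\omega\}$ is $n_\alpha$-inconsistent and $\{\varphi_\alpha(x;a_{\alpha,\rho(\alpha)}):\alpha<\delta\}$ is consistent for each $\rho\in\omega^\delta$.
\end{enumerate}
For $X\in\{\cdt,\sct,\inp\}$, let $\kappa^n_X(T)$ be the least cardinal which is not the depth of an $X$-pattern with $|x|=n$, or $\infty$ if there is none. Let $\kappa_X(T)=\sup_n\kappa^n_X(T)$.
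\end{defn}

For infinite $\delta$ these are the notions of \cite{Sh,CR}. For finite $\delta$ our convention is that the depth is always the number of formulas. A tree is \emph{$s$-indiscernible} if the type of $(a_{\eta_1},\dots,a_{\eta_k})$ depends only on the quantifier-free type of $(\eta_1,\dots,\eta_k)$ with respect to the tree order, meets, the lexicographic order and predicates for the levels.

\begin{fact}[see \cite{KKS,CR} and {\cite[Section 2]{Ra}}]\label{fact:basic}\leavevmode
\begin{enumerate}
\item Without changing the formulas, the tree of a cdt- or sct-pattern can be taken $s$-indiscernible, and the rows of an inp-pattern mutually indiscernible.
\item $\kappa^n_{\sct},\kappa^n_{\inp}\leq\kappa^n_{\cdt}$. If $T$ is simple then $\kappa_{\cdt}\leq|T|^+$. If $\kappa_{\sct}>|T|^+$ then $\kappa_{\sct}=\infty$.
\end{enumerate}
\end{fact}

We always take patterns to be indiscernible as in (1). By compactness, a sequence of formulas carries an sct-pattern as soon as each finite subsequence does. The same holds for inp-patterns with prescribed $n_\alpha$.

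\begin{fact}[{\cite[Sections 3 and 4]{CR}}]\label{fact:CR}
If $\kappa^n_{\cdt}\geq\aleph_1$ for some $n$, then $\kappa^1_{\sct}\geq\aleph_1$. If $\kappa_{\sct}=\infty$, then $\kappa^1_{\sct}=\infty$.
\end{fact}

Our examples are many-sorted, and the free variables of a pattern may have any sorts. Remark \ref{rem:sorts} converts them to one-sorted theories with the same invariants. Each example starts from a universal theory $S$ in a language $L$ with no constants, whose function symbols are unary. A function may be partial, in which case a predicate names its domain. The language is a directed union of finite languages $L_w$, and $S_w$ is the set of axioms of $S$ which lie in $L_w$. We write $\gen{A}$ and $\gen{A}_w$ for the $L$- and $L_w$-substructures generated by $A$, and call $A$ \emph{closed} if $A=\gen A$. Unions of closed sets are closed.

\begin{defn}\label{def:generic}
A complete theory $T\supseteq S$ is a \emph{generic completion} of $S$ if the following hold.
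\begin{enumerate}
\item[(G1)] Every $L_w$-formula is equivalent to a quantifier-free $L_w$-formula.
\item[(G2)] If $A$ is a finite $L_w$-substructure of $\M$, every finite model of $S_w$ extending $A$ embeds in $\M$ over $A$.
\item[(G3)] If $A$ is closed, every small model of $S$ extending $A$ embeds in $\M$ over $A$, with the new elements sent outside any prescribed small set.
\item[(G4)] If $B$ and $C$ are closed, $\tp(C/B)$ does not divide over $B\cap C$.
\end{enumerate}
\end{defn}

By (G4) dividing has local character, so a generic completion is simple. In Section \ref{sec:generic} we check that all the theories $S$ we use have generic completions. In the next two lemmas $T$ is a generic completion.

\begin{lem}\label{lem:inp}
If there is an inp-pattern of depth $\kappa$, then there are a finite tuple $c$ and elements $z_i\in\gen c$, $i<\kappa$, with $z_i\notin\gen{z_j}$ for $i\neq j$.
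\end{lem}

\begin{proof}
Let $c$ realize $\{\varphi_i(x;a_{i,0}):i<\kappa\}$. By (G4), row $i$ is not indiscernible over $\gen c\cap\gen{a_{i,0}}$. So this set contains an element $z_i=t(a_{i,0})$, where $t$ is a term with $t(a_{i,1})\neq z_i$. For $j\neq i$, row $i$ is indiscernible over $\gen{a_{j,0}}$. Hence $z_i\notin\gen{a_{j,0}}\supseteq\gen{z_j}$.
\end{proof}

\begin{lem}\label{lem:split}
Let $(\varphi_i)_{i<\theta}$, $(a_\eta)$ be an sct-pattern, with $\theta$ regular and uncountable. Put $a_i=a_{0^{i+1}}$ and $B=\gen{a_i:i<\theta}$. Suppose $E$ is closed, $|E|<\theta$, and $F\subseteq B$ is finite. Then there are $h<\theta$ and an automorphism $\sigma$ of $\M$ such that
\begin{enumerate}
\item $\sigma$ fixes $E\cup F\cup(B\cap\sigma B)$ pointwise;
\item $\varphi_i(x;\sigma a_i)\wedge\varphi_j(x;a_j)$ is inconsistent for all $i,j\geq h$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $h$ with $(E\cap B)\cup F\subseteq A:=\gen{a_i:i<h}$. Let $\bar a^k$ list the parameters along the branch which has entry $k$ at $h$ and $0$ elsewhere. The sequence $(\bar a^k)_{k<\omega}$ is $A$-indiscernible and $\bar a^0$ generates $B$. By (G4), after moving the tree by an automorphism fixing $B$, we have $\bar a^0\equiv_E\bar a^1$. Let $\sigma$ fix $E$ and send $\bar a^0$ to $\bar a^1$. It fixes $A$ and satisfies (2). If $u=t(\bar a^0)=t'(\bar a^1)$ for terms $t,t'$, then indiscernibility gives $u=t'(\bar a^2)=t(\bar a^1)=\sigma u$.
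\end{proof}

\section{Patterns of finite depth}\label{sec:finite}

In this section $T$ is any one-sorted theory. It is shown in \cite{CR} that $\kappa^n_{\cdt}\geq\aleph_0$ implies $\kappa^n_{\sct}\geq\aleph_0$ or $\kappa^n_{\inp}\geq\aleph_0$. We show that the first alternative always holds.

If $T$ is not supersimple it has a cdt-pattern of depth $\omega$, so $\kappa^1_{\sct}\geq\aleph_1$ by Fact \ref{fact:CR}. If $T$ is supersimple we can use the basic properties of $\SU$-rank \cite[Chapter 5]{Wa}. There is a cdt-pattern of finite depth $N$ in $n$ variables if and only if some $n$-type has rank at least $N$. A type of rank at least $N$ has an extension of rank exactly $N$. Finally, $\SU(ab/A)=\SU(a/Ab)+\SU(b/A)$ when the ranks on the right are finite.

\begin{lem}\label{lem:half}
Suppose $T$ is supersimple and $\SU(c/A)=2N+1<\omega$. Then there is a finite tuple $a$ such that $\SU(c/Aa)=N$ and some formula in $\tp(c/Aa)$ $2$-divides over $A$.
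\end{lem}

\begin{proof}
Choose a finite $b$ with $\SU(c/Ab)=N$, and a Morley sequence $(c_k)_{k<\omega}$ in $\tp(c/Ab)$. By supersimplicity, $b$ is independent from $c_k$ over $Ac_{<k}$ for some $k$. Then $\SU(c_k/Ac_{<k})=\SU(c_k/Abc_{<k})=N$. Moving $c_k$ to $c$ over $A$, we obtain $a$ such that $\SU(c/Aa)=N$ and $s:=\SU(a/A)$ is finite.

Let $p(x,y)=\tp(c,a/A)$ and let $(a^k)_{k<\omega}$ be a Morley sequence in $\tp(a/A)$. Suppose $c'$ realizes $p(x,a^0)\cup p(x,a^1)$. By additivity $\SU(a^k/Ac')=s-N-1$ for $k=0,1$, so
\[
2s=\SU(a^0a^1/A)\leq\SU(c'a^0a^1/A)\leq(2N+1)+2(s-N-1)=2s-1.
\]
This is absurd. By compactness, some formula of $p$ is $2$-inconsistent along $(a^k)$.
\end{proof}

\begin{prop}\label{prop:log}
If there is a cdt-pattern of depth $2^d-1$ in $n$ variables, there is an sct-pattern of depth $d$ in $n$ variables. The number $2^d-1$ cannot be lowered.
\end{prop}

\begin{proof}
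We may assume $T$ is supersimple. Start from an $n$-type of rank $2^d-1$ and apply Lemma \ref{lem:half} $d$ times. This gives a consistent set $\{\varphi_i(x;b_i):i<d\}$ in which $\varphi_i(x;b_i)$ $2$-divides over $b_{<i}$. By automorphisms, it is a path of a cdt-pattern with all $n_i=2$. Replacing the formula at each node by its conjunction with those at the nodes below it gives an sct-pattern.

For sharpness, let $\Omega$ be an infinite set and equip $[\Omega]^N$ with all $\mathrm{Sym}(\Omega)$-invariant relations. The sets $\{x:u\in x\}$, $u\in\Omega$, are uniformly definable. Any $N$ of them meet and no $N+1$ do, so there is a cdt-pattern of depth $N$ in one variable. Consider an sct-pattern of depth $d$ in one variable. We regard its parameters as an $s$-indiscernible tree of tuples from $\Omega$. Let $c$ realize the leftmost path, with parameters $a_0,\dots,a_{d-1}$, and let $v_i$ be the number of points of $c$ not occurring in $a_{<i}$.

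Let $a_i'$ be the next sibling of $a_i$. At a coordinate where $a_i$ and $a_i'$ differ, indiscernibility shows that the entry of $a_i$ does not occur in $a_{<i}a_i'$, and the entry of $a_i'$ does not occur in $a_{\leq i}$. Let $u_i$ be the number of points of $c$ which are such entries of $a_i$. If $u_i\leq v_{i+1}$, we can replace the points of $c$ outside $a_{\leq i}$ by the $u_i$ corresponding entries of $a_i'$ and by fresh points. The resulting set satisfies $\varphi_i(x;a_i)\wedge\varphi_i(x;a_i')$, which is impossible. Hence $v_i\geq u_i+v_{i+1}\geq2v_{i+1}+1$, and $N=v_0\geq2^d-1$.
\end{proof}

\begin{thm}\label{thm:countable}\leavevmode
\begin{enumerate}
\item If $\kappa^n_{\cdt}\geq\aleph_0$ for some $n$, then $\kappa^1_{\sct}\geq\aleph_0$.
\item If $\kappa^n_{\cdt}\in\{\aleph_0,\aleph_1\}$, then $\kappa^n_{\cdt}=\kappa^n_{\sct}=\kappa^1_{\sct}$.
\item If $T$ is countable and $\kappa^n_{\sct}\geq\aleph_0$, then $\kappa^n_{\sct}=\kappa^1_{\sct}$.
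\end{enumerate}
\end{thm}

\begin{proof}
For (1) we may assume $T$ is supersimple. If all $1$-types had rank at most $N<\omega$, all $n$-types would have rank at most $nN$. So $\kappa^1_{\cdt}\geq\aleph_0$, and Proposition \ref{prop:log} applies. Parts (2) and (3) follow from (1) and Facts \ref{fact:basic} and \ref{fact:CR}.
\end{proof}

\section{Classes of finite graphs}\label{sec:graphs}

We now isolate the combinatorics behind $(*)$. The vertices of our graphs stand for levels of a tree, and an edge asks that the nodes chosen at two levels be incomparable. Subgraphs need not be induced.

\begin{defn}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
\item A \emph{class on $\kappa$} is a family $\K$ of finite graphs with vertex sets contained in $\kappa$, which is closed under subgraphs and contains all such graphs with no edges. A \emph{$\K$-graph} is a graph all of whose finite subgraphs are in $\K$.
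\item A \emph{clique} for $\K$ is a set $H\subseteq\kappa$ such that the complete graph on $H$ is a $\K$-graph.
\item Given a graph $G$ and finite sets $r<s<t$, let $G(r;s,t)$ be the subgraph induced by $G$ on its vertices in $r\cup s\cup t$, with all edges added between its vertices in $s$ and its vertices in $t$.
\item An \emph{obstruction of length $\lambda$} for $\K$ consists of finitely many $\K$-graphs $G_1,\dots,G_n$, a finite $r\subseteq\kappa$ and nonempty finite $s_i\subseteq\kappa$, $i<\lambda$, such that for all $i<j$ we have $r<s_i<s_j$ and $G_m(r;s_i,s_j)\notin\K$ for some $m$.
\item $\kappa$ has the \emph{graph property} if it is regular and every class on $\kappa$ has a clique of size $\kappa$ or an obstruction of length $\kappa$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:class}
Suppose $T$ has a cdt-pattern of uncountable depth $\kappa$. Then there is a class $\K$ on $\kappa$ such that, for each infinite cardinal $\lambda$, a clique of size $\lambda$ yields an inp-pattern of depth $\lambda$, and an obstruction of length $\lambda$ yields an sct-pattern of depth $\lambda$.
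\end{prop}

\begin{proof}
Let $(\varphi_\alpha)$, $(n_\alpha)$, $(a_\eta)$ be the pattern. Put a finite graph with vertex set $V$ in $\K$ if there are \emph{witnesses} $\eta_\alpha\in\omega^\alpha$, $\alpha\in V$, such that $\eta_\alpha\perp\eta_\beta$ for each edge $\{\alpha,\beta\}$ and $\{\varphi_\alpha(x;a_{\eta_\alpha\frown0}):\alpha\in V\}$ is consistent. This is a class, since $\eta_\alpha=0^\alpha$ works when there are no edges.

Let $V$ be a finite subset of a clique, with pairwise incomparable witnesses $\eta_\alpha$. By $s$-indiscernibility, $\{\varphi_\alpha(x;a_{\eta_\alpha\frown k_\alpha}):\alpha\in V\}$ is consistent for every choice of the $k_\alpha$. So the rows $(a_{\eta_\alpha\frown k})_{k<\omega}$ form an inp-pattern with the numbers $n_\alpha$. Compactness gives the first assertion.

Now consider an obstruction of length $\lambda$. Put $\gamma_i=\min s_{3i}$ and $u_i=s_{3i+1}\cup s_{3i+2}$. Let $V_m$ be the vertex set of $G_m$, let $x_1,\dots,x_n$ be copies of $x$, and set
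\[
\psi_i=\bigwedge_{m=1}^n\ \bigwedge_{\alpha\in V_m\cap(r\cup u_i)}\varphi_\alpha(x_m;y_{m,\alpha}).
\]
It suffices to find an sct-pattern for $\psi_{i_0},\dots,\psi_{i_{p-1}}$ whenever $i_0<\dots<i_{p-1}$. For each $m$, choose witnesses $\eta_{m,\alpha}$ for the subgraph induced by $G_m$ on its vertices in $r\cup u_{i_0}\cup\dots\cup u_{i_{p-1}}$. Choose $N\geq1$ greater than all entries of these nodes at the coordinates $\gamma_{i_0},\dots,\gamma_{i_{p-1}}$.

For $q<p$ and $\nu\in\omega^{q+1}$, let $\eta^\nu$ be obtained from $\eta$ by adding $N\nu(l)$ to its entry at $\gamma_{i_l}$, for each $l\leq q$ for which that entry exists. The map $\eta\mapsto\eta^\nu$ preserves levels, meets and both orders. Define the parameter of $\psi_{i_q}$ at $\nu$ by substituting $a_{\eta^\nu_{m,\alpha}\frown0}$ for $y_{m,\alpha}$. For $\alpha\in r\cup u_{i_q}$, the node $\eta^\nu_{m,\alpha}$ does not change when $\nu$ is extended. So paths are consistent by $s$-indiscernibility.

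Suppose $\nu\in\omega^{q+1}$ and $\nu'\in\omega^{q'+1}$ differ at $l\leq q\leq q'$. Put $i=3i_q+1$ and $j=3i_{q'}+2$, and choose $m$ with $G_m(r;s_i,s_j)\notin\K$. Consider the nodes
\[
\eta^\nu_{m,\alpha}\quad(\alpha\in V_m\cap(r\cup s_i)),\qquad \eta^{\nu'}_{m,\beta}\quad(\beta\in V_m\cap(r\cup s_j)).
\]
The two lists agree on $r$, and within each list adjacent vertices of $G_m$ have incomparable nodes. If $\alpha\in s_i$ and $\beta\in s_j$, their nodes differ at $\gamma_{i_l}$ by the choice of $N$. If the formulas at $\nu$ and $\nu'$ were jointly consistent, these nodes would therefore witness $G_m(r;s_i,s_j)\in\K$.
\end{proof}

Recall that $\kappa\to(\lambda)^{<\omega}_2$ means that each $f:[\kappa]^{<\omega}\to2$ is constant on every $[H]^n$, for some $H$ of order type $\lambda$. The cardinal $\kappa$ is \emph{Ramsey} if $\kappa\to(\kappa)^{<\omega}_2$. It is \emph{J\'onsson} if each $f:[\kappa]^{<\omega}\to\kappa$ omits a value on $[H]^{<\omega}$ for some $H$ of size $\kappa$. The next argument is in the spirit of the proof of Shelah's dichotomy.

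\begin{prop}\label{prop:ramsey}
If $\lambda$ is an infinite cardinal and $\kappa\to(\lambda)^{<\omega}_2$, every class on $\kappa$ has a clique of size $\lambda$ or an obstruction of length $\lambda$. In particular, Ramsey cardinals have the graph property.
\end{prop}

\begin{proof}
For $C<D$, let $K(C,D)$ be the graph on $C\cup D$ whose edges are all pairs meeting $C$. Color a set of size $2^k3^l$ according to whether $K(C,D)\in\K$, where $C$ consists of its first $k$ elements and $D$ of the next $l$. We obtain $H$ of order type $\lambda$ such that, for finite $C<D$ in $H$, the truth of $K(C,D)\in\K$ depends only on $(|C|,|D|)$. If it is always true, $H$ is a clique.

It is true when $C=\emptyset$. So otherwise there is a least $k$ such that it fails for $(k+1,l)$ for some $l$. Let $r$ consist of the first $k$ elements of $H$. By minimality, $G=K(r,H\setminus r)$ is a $\K$-graph. Divide $H\setminus r$ into consecutive blocks $s_i$, $i<\lambda$, of size $l+1$. For $i<j$, the graph $G(r;s_i,s_j)$ contains $K(r\cup\{\min s_i\},D)$ for some $D\subseteq s_j$ of size $l$. So it is not in $\K$.
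\end{proof}

\begin{prop}\label{prop:jonsson}
A cardinal with the graph property is weakly inaccessible and J\'onsson.
\end{prop}

\begin{proof}
Given $f:[\kappa]^{<\omega}\to\kappa$, let $\K_f$ consist of the finite graphs having no nonempty set of vertices $D$ such that $f(D)<\min D$ and $\{f(D),\min D\}$ is an edge. This is a class.

\textbf{Claim.} $\K_f$ has no obstruction of length $\omega+1$.

Suppose $G$ is a $\K_f$-graph and $D$ shows that $G(r;s_i,s_\omega)\notin\K_f$, where $i<\omega$. Then $\{f(D),\min D\}$ is one of the added edges, so $f(D)\in s_i$ and $\min D\in s_\omega$. Hence $D\subseteq s_\omega$. As $s_\omega$ has finitely many subsets and the $s_i$ are disjoint, this confines $i$ to a finite set independent of $G$. The claim follows.

By the graph property, there is therefore $H$ of size $\kappa$ such that
\begin{equation}\tag{$\dagger$}
f(D)\notin H\cap\min D\quad\text{for all nonempty finite }D\subseteq H.
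\end{equation}
One of the first two elements of $H$ differs from $f(\emptyset)$, and $f$ omits it on the finite subsets of the rest of $H$. So $\kappa$ is J\'onsson.

Suppose $\kappa=\lambda^+$, and fix injections $e_\beta:\beta\to\lambda$ for $\beta<\kappa$. For $\beta<\gamma<\delta$, let $f(\{\beta,\gamma,\delta\})=e_\beta^{-1}(e_\delta(\gamma))$ when this is defined, and let $f$ be $0$ elsewhere. In any $H$ of size $\kappa$, choose pairs $\alpha_i<\beta_i$, $i<\kappa$, with $\beta_i<\alpha_j$ for $i<j$. For some $i<j$ we have $e_{\beta_i}(\alpha_i)=e_{\beta_j}(\alpha_j)$. Then $f(\{\beta_i,\alpha_j,\beta_j\})=\alpha_i$, contrary to $(\dagger)$.
\end{proof}

\section{The equality $\kappa_{\cdt}=\kappa_{\sct}+\kappa_{\inp}$}\label{sec:equality}

We now construct a stable counterexample for each cardinal without the graph property. For a meet-semilattice $I$, let $S_I$ have sorts $P_\alpha$, $\alpha\in I$, and functions $\pi_{\alpha\beta}:P_\beta\to P_\alpha$ for $\alpha<\beta$, with the axioms $\pi_{\alpha\beta}\pi_{\beta\gamma}=\pi_{\alpha\gamma}$. Here $w$ ranges over the finite subsemilattices of $I$, and $L_w$ has the sorts and symbols with indices in $w$. In the \emph{standard model} of $S_I$, the sort $P_\beta$ is the set of functions $\{\alpha:\alpha\leq\beta\}\to\omega$ and the maps are restrictions.

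\subsection{Regular cardinals}
Let $\kappa$ be regular and uncountable, and let $\K$ be a class on $\kappa$. Add to $S_\kappa$ a sort $X$ and partial functions $g_\alpha:X\to P_\alpha$. For $u\in X$, let $\Gamma(u)$ be the graph whose vertices are the $\alpha$ for which $g_\alpha(u)$ is defined, with $\alpha<\beta$ adjacent when $\pi_{\alpha\beta}(g_\beta(u))\neq g_\alpha(u)$. The universal theory $S_\K$ extends $S_\kappa$ by axioms saying that every $\Gamma(u)$ is a $\K$-graph. By Lemma \ref{lem:generic} it has a stable generic completion $T_\K$, of size $\kappa$.

\begin{prop}\label{prop:TK}\leavevmode
\begin{enumerate}
\item $\kappa_{\cdt}(T_\K)=\kappa^+$.
\item If $\K$ has no clique of size $\kappa$, then $\kappa_{\inp}(T_\K)\leq\kappa$.
\item If $\K$ has no obstruction of length $\kappa$, then $\kappa_{\sct}(T_\K)\leq\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Expand the standard model by $X=\omega^\kappa$ and $g_\alpha(\rho)=\rho|(\alpha+1)$. No $\Gamma(\rho)$ has an edge, so this structure embeds in $\M$ by (G3). The formulas $g_\alpha(x)=\eta$, for $\eta\in\omega^{\alpha+1}$, form a cdt-pattern of depth $\kappa$. The upper bound is Fact \ref{fact:basic}(2).

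(2) Suppose there is an inp-pattern of depth $\kappa$, and take $c$ and $(z_i)$ from Lemma \ref{lem:inp}. By pigeonhole we may assume that $c$ is a single element, different from every $z_i$. For $u\notin X$, the set $\gen u$ is a chain: of any two of its elements, one generates the other. So $c\in X$, and $z_i\in\gen{g_{\alpha_i}(c)}$ for some $\alpha_i$. If $i\neq j$ and $\alpha_i,\alpha_j$ were equal or nonadjacent in $\Gamma(c)$, then $z_i$ and $z_j$ would lie in one chain. Hence $\{\alpha_i:i<\kappa\}$ is a clique of size $\kappa$.

(3) Suppose there is an sct-pattern of depth $\kappa$. Use the notation of Lemma \ref{lem:split} and let $c$ realize $\{\varphi_i(x;a_i):i<\kappa\}$. Choose $w_i\ni i$ with $\varphi_i\in L_{w_i}$. By the $\Delta$-system lemma there is $Z\subseteq\kappa$ of size $\kappa$ such that $w_i=r\cup s_i$, $s_i\neq\emptyset$ and $r<s_i<s_j$ for $i<j$ in $Z$.

Let $C$ be the set of coordinates of $c$ in $X\setminus B$, and $F$ the set of those in $B$. Let $E$ be generated by the coordinates of $c$ outside $X$ and the elements $g_\alpha(u)$ with $u\in C$ and $\alpha\in r$. Then $|E|<\kappa$, so Lemma \ref{lem:split} gives $h$ and $\sigma$. Note that $\sigma$ fixes every coordinate of $c$ outside $C$. As there is no obstruction, there are $i<j$ in $Z\setminus h$ with $\Gamma(u)(r;s_i,s_j)\in\K$ for all $u\in C$.

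Let $w=w_i\cup w_j$. For each $u\in C$, introduce a new point $u^*$ of sort $X$ with
\[
g_\alpha(u^*)=\sigma g_\alpha(u)\quad(\alpha\in w_i),\qquad g_\alpha(u^*)=g_\alpha(u)\quad(\alpha\in w_j),
\]
where the left side is defined exactly when the right side is. The two rules agree on $r$ because $\sigma$ fixes $E$. The graph of $u^*$ agrees with $\Gamma(u)$ on $w_i$ and on $w_j$. It is thus a subgraph of $\Gamma(u)(r;s_i,s_j)$ and belongs to $\K$. By (G2), we may realize the $u^*$ in $\M$, with this $L_w$-structure, as distinct points not occurring in $c$, $a_j$ or $\sigma a_i$.

Let $c^*$ be obtained from $c$ by replacing each $u\in C$ by $u^*$. Then $(c^*,a_j)$ has the quantifier-free $L_{w_j}$-type of $(c,a_j)$, and $(c^*,\sigma a_i)$ has the quantifier-free $L_{w_i}$-type of $(\sigma c,\sigma a_i)$. By (G1), $c^*$ satisfies $\varphi_i(x;\sigma a_i)\wedge\varphi_j(x;a_j)$, a contradiction.
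\end{proof}

\subsection{Singular cardinals}

\begin{prop}\label{prop:singular}
If $\kappa$ is singular, there is a stable theory of size $\kappa$ with $\kappa_{\cdt}=\kappa^+$, $\kappa_{\inp}\leq\kappa$ and $\kappa_{\sct}\leq\operatorname{cf}(\kappa)^+$.
\end{prop}

\begin{proof}
Let $\mu=\operatorname{cf}(\kappa)$ and let $(\kappa_\xi)_{\xi<\mu}$ be increasing infinite cardinals with supremum $\kappa$. Let $I$ consist of an increasing chain $(q_\xi)_{\xi\leq\mu}$ with an antichain $I_\xi$ of size $\kappa_\xi$ inserted between $q_\xi$ and $q_{\xi+1}$, for each $\xi<\mu$. Let $T$ be the stable generic completion of $S_I$ given by Lemma \ref{lem:generic}.

Enumerate $\bigcup_\xi I_\xi$ block by block as $(p_\gamma)_{\gamma<\kappa}$. In the standard model, for $\eta\in\omega^{\gamma+1}$, let $a_\eta\in P_{p_\gamma}$ have value $\eta(\delta)$ at each $p_\delta\leq p_\gamma$ and value $0$ elsewhere. The formulas $\pi_{p_\gamma q_\mu}(x)=a_\eta$ form a cdt-pattern, so $\kappa_{\cdt}=\kappa^+$. Every antichain of $I$ has size less than $\kappa$, so $\kappa_{\inp}\leq\kappa$ by Lemma \ref{lem:inp}.

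Suppose there is an sct-pattern of depth $\theta=\mu^+$. Use the notation of Lemma \ref{lem:split}, let $c$ realize the leftmost path, and choose $w_i$ with $\varphi_i\in L_{w_i}$. Consider the finite sets $F_i=\gen c_{w_i}\cap\gen{a_i}_{w_i}$. As $u$ ranges over $\gen c$, there are at most $\mu$ possibilities for $\gen u\setminus\{u\}$, since all elements of a block $I_\xi$ have the same predecessors. So there is $Z\subseteq\theta$ of size $\theta$ on which $Y=\bigcup_{u\in F_i}(\gen u\setminus\{u\})$ does not depend on $i$, and the $F_i$ form a $\Delta$-system. Put $F=F_{\min Z}$. Since $\gen{F_i}=Y\cup F_i$, we have $\gen{F_i}\cap\gen{F_j}\subseteq\gen F$ for distinct $i,j\in Z$.

Apply Lemma \ref{lem:split} with this $F$ and $E=\emptyset$, and take $i<j$ in $Z\setminus h$. As $\sigma$ fixes $B\cap\sigma B$,
\begin{equation}\tag{$\ddagger$}
\text{if $u,v\in B$ and $\{u,\sigma u\}\cap\{v,\sigma v\}\neq\emptyset$, then $u=v$.}
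\end{equation}
Let $\tau$ be $\sigma$ on $\gen{F_i}$ and the identity on $\gen{F_j}$. It is well defined because $\sigma$ fixes $F$, and it is an embedding by $(\ddagger)$. By (G3) it extends to an embedding of $\gen c$ which sends all remaining elements outside $B\cup\sigma B$. Now if $u\in\gen c$, $v\in B$ and $\tau u\in\{v,\sigma v\}$, then $u=v$ by $(\ddagger)$. Together with the definition of $F_i$ and $F_j$, this shows that $(\tau c,\sigma a_i)$ satisfies the same $L_{w_i}$-equations as $(c,a_i)$, and that $(\tau c,a_j)$ satisfies the same $L_{w_j}$-equations as $(c,a_j)$. By (G1), $\tau c$ satisfies $\varphi_i(x;\sigma a_i)\wedge\varphi_j(x;a_j)$, a contradiction.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:main}
For an uncountable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item Every theory with a cdt-pattern of depth $\kappa$ has an sct-pattern or an inp-pattern of depth $\kappa$.
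\item Every theory with $\kappa_{\cdt}=\kappa^+$ satisfies $\kappa_{\cdt}=\kappa_{\sct}+\kappa_{\inp}$.
\item Every stable theory of size $\kappa$ with $\kappa_{\cdt}=\kappa^+$ satisfies $\kappa_{\cdt}=\kappa_{\sct}+\kappa_{\inp}$.
\item $\kappa$ has the graph property.
\end{enumerate}
These conditions hold if $\kappa$ is Ramsey, and they imply that $\kappa$ is weakly inaccessible and J\'onsson.
\end{thm}

\begin{proof}
(1)$\implies$(2) follows from Fact \ref{fact:basic}(2), and (3) is a special case of (2). For (3)$\implies$(4), Proposition \ref{prop:singular} shows that $\kappa$ is regular, and then Proposition \ref{prop:TK} applies. (4)$\implies$(1) is Proposition \ref{prop:class}. The last assertion combines Propositions \ref{prop:ramsey} and \ref{prop:jonsson}.
\end{proof}

\begin{fact}
If there is a J\'onsson cardinal then $0^\sharp$ exists (Kunen; see \cite[\S21]{Ka}). In the inner model $L[U]$ for a measurable cardinal, every J\'onsson cardinal is Ramsey \cite{Ku}. J\'onsson and Ramsey cardinals are equiconsistent \cite{Mi79,Mi99}.
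\end{fact}

\begin{cor}\leavevmode
\begin{enumerate}
\item For every uncountable successor or singular cardinal $\kappa$, and in particular for $\aleph_1$, some stable theory of size $\kappa$ has $\kappa_{\cdt}=\kappa^+>\kappa_{\sct}+\kappa_{\inp}$. If $0^\sharp$ does not exist, this holds for every uncountable $\kappa$.
\item In $L[U]$, the conditions of Theorem \ref{thm:main} hold exactly for the Ramsey cardinals.
\item The existence of an uncountable cardinal satisfying these conditions is equiconsistent with the existence of a Ramsey cardinal.
\end{enumerate}
\end{cor}

\begin{rem}
By Propositions \ref{prop:class} and \ref{prop:ramsey}, if $\lambda$ is infinite, $\kappa\to(\lambda)^{<\omega}_2$ and $\kappa_{\cdt}>\kappa$, then $\kappa_{\sct}+\kappa_{\inp}>\lambda$. So $(*)$ also holds when $\kappa_{\cdt}$ is a limit of Ramsey cardinals. We do not know whether it can fail when $\kappa_{\cdt}$ is a limit cardinal.
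\end{rem}

\section{The number of free variables}\label{sec:variables}

Fix uncountable cardinals $\lambda_1\leq\lambda_2\leq\cdots$. For each pair $t=(n,\kappa)$, where $n\geq1$ and $\kappa<\lambda_n$ is an infinite cardinal, put $n_t=n$ and let $I_t$ be a copy of $\kappa$. We take the sets $I_t$ pairwise disjoint. The language has a sort $X_t$ for each $t$. For $\alpha\in I_t$ it has a sort $P_\alpha$, a total function $g_\alpha:X_t\to P_\alpha$ and a relation $R_\alpha\subseteq X_t^{n_t}$. For $\alpha<\beta$ in $I_t$ it has a relation $Q_{\alpha\beta}\subseteq P_\alpha\times P_\beta$. The axioms of $S_{\bar\lambda}$ are:
\begin{enumerate}
\item[(R1)] if $R_\alpha(\bar u)$, then the entries of $\bar u$ are distinct and have the same image under $g_\alpha$;
\item[(R2)] if $\alpha<\beta$, $R_\alpha(\bar u)$ and $R_\beta(\bar u)$, then $Q_{\alpha\beta}(g_\alpha(u_1),g_\beta(u_1))$.
\end{enumerate}
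For finite $w\subseteq\bigcup_tI_t$, the language $L_w$ has the sorts and symbols indexed in $w$, and the sorts $X_t$ for which $I_t$ meets $w$. Let $T_{\bar\lambda}$ be the generic completion given by Lemma \ref{lem:generic}.

Axiom (R2) produces a long sct-pattern in $n_t$ variables. Axiom (R1) prevents us from replacing one of these variables by a parameter, because that parameter would determine every $g_\alpha$ and leave no room for branching.

\begin{prop}\label{prop:variables}
$\kappa^m_{\sct}(T_{\bar\lambda})=\lambda_m$ for every $m\geq1$.
\end{prop}

\begin{proof}
Let $t=(m,\kappa)$ with $\aleph_0\leq\kappa<\lambda_m$, and identify $I_t$ with $\kappa$. Let $P_\alpha=\omega^{\alpha+1}$, let $Q_{\alpha\beta}$ be the relation of being an initial segment, and let $X_t=\omega^\kappa\times\{1,\dots,m\}$ with $g_\alpha(\rho,k)=\rho|(\alpha+1)$. Let each $R_\alpha$ consist of the tuples $((\rho,1),\dots,(\rho,m))$. With the other sorts empty, this is a model of $S_{\bar\lambda}$, so it embeds in $\M$. The formulas $R_\alpha(x_1,\dots,x_m)\wedge g_\alpha(x_1)=\eta$ are consistent along paths. At incomparable nodes they are inconsistent, trivially on one level and by (R2) on different levels. Hence $\kappa^m_{\sct}\geq\lambda_m$.

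For the converse, fix a tuple $x$ of $m$ variables. Let $J$ be the union of the sets $I_t$ such that $n_t\leq m$ and some variable of $x$ has sort $X_t$. Then $\theta=(|J|+\aleph_0)^+\leq\lambda_m$. Suppose there is an sct-pattern of depth $\theta$ in $x$. Use the notation of Lemma \ref{lem:split}, let $c$ realize the leftmost path, and choose $w_i$ with $\varphi_i\in L_{w_i}$. On some $Z\subseteq\theta$ of size $\theta$, the $w_i$ form a $\Delta$-system with root $r$.

Let $C$ be the set of coordinates of $c$ in $\bigcup_tX_t\setminus B$, and $F$ the set of those in $B$. Let $E$ consist of the coordinates of $c$ outside $\bigcup_tX_t$ and the elements $g_\alpha(u)$ with $u\in C$ and $\alpha\in r\cup J$. It is closed and has size less than $\theta$. Take $h$ and $\sigma$ from Lemma \ref{lem:split}, and choose $i<j$ in $Z\setminus h$. Again $\sigma$ fixes every coordinate of $c$ outside $C$.

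Let $w=w_i\cup w_j$ and let $C^*=\{u^*:u\in C\}$ be a set of new points, with $u^*$ of the sort of $u$. Put $g_\alpha(u^*)=\sigma g_\alpha(u)$ for $\alpha\in w_i$ and $g_\alpha(u^*)=g_\alpha(u)$ for $\alpha\in w_j$, whenever the sorts match. These rules agree on $r$. Let $D$ be the $L_w$-substructure of $\M$ generated by these values, by $a_j$ and $\sigma a_i$, and by the coordinates of $c$ outside $C$. To define the remaining relations on $D\cup C^*$, consider the bijections
\[
\tau_i:C^*\cup\sigma B\to C\cup B,\qquad\tau_j:C^*\cup B\to C\cup B.
\]
Both send $u^*$ to $u$; the first is $\sigma^{-1}$ on $\sigma B$ and the second is the identity on $B$. They agree on their common domain $C^*\cup(B\cap\sigma B)$. For a tuple $\bar u$ from $D\cup C^*$ meeting $C^*$, and $l\in\{i,j\}$, say that $R_\alpha(\bar u)$ \emph{holds on side $l$} if $\alpha\in w_l$, $\bar u\subseteq\dom\tau_l$ and $\M\models R_\alpha(\tau_l\bar u)$. Declare $R_\alpha(\bar u)$ true exactly when it holds on some side.

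\textbf{Claim.} $D\cup C^*$ satisfies (R1) and (R2).

We have $g_\alpha(u)=\sigma g_\alpha(\tau_iu)$ for $\alpha\in w_i$ and $u\in\dom\tau_i$, and $g_\alpha(u)=g_\alpha(\tau_ju)$ for $\alpha\in w_j$ and $u\in\dom\tau_j$. This gives (R1). It also gives (R2) when both relations hold on the same side. Suppose then that $R_\alpha(\bar u)$ holds on side $i$ and $R_\beta(\bar u)$ on side $j$, with $\alpha$ and $\beta$ in either order. The tuple $\bar v=\tau_i\bar u=\tau_j\bar u$ satisfies $R_\alpha$ and $R_\beta$ in $\M$. Since $g_\alpha(u_1)=\sigma g_\alpha(v_1)$ and $g_\beta(u_1)=g_\beta(v_1)$, it suffices to show that $\sigma$ fixes $g_\alpha(v_1)$. If some entry $v_k$ lies in $B\cap\sigma B$, then $\sigma$ fixes $v_k$, and $g_\alpha(v_1)=g_\alpha(v_k)$ by (R1). Otherwise $\bar v$ consists of distinct elements of $C$, so its length is at most $m$. Then $\alpha\in J$ and $g_\alpha(v_1)\in E$. This proves the claim.

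By (G2), embed $D\cup C^*$ in $\M$ over $D$. Let $c^*$ be obtained from $c$ by replacing each $u\in C$ by $u^*$. Since $\tau_i$ and $\tau_j$ agree on their common domain, a relation $R_\alpha(\bar u)$ with $\alpha\in w_l$, where $\bar u\subseteq\dom\tau_l$ meets $C^*$, holds if and only if it holds on side $l$. So $(c^*,a_j)$ has the quantifier-free $L_{w_j}$-type of $(c,a_j)$, and $(c^*,\sigma a_i)$ has the quantifier-free $L_{w_i}$-type of $(\sigma c,\sigma a_i)$. By (G1), this contradicts Lemma \ref{lem:split}(2).
\end{proof}

\begin{thm}\label{thm:spectrum}
Let $(\lambda_n)_{n\geq1}$ be a sequence whose terms are cardinals or $\infty$, not all finite. There is a theory with $\kappa^n_{\sct}=\lambda_n$ for all $n$ if and only if the sequence is constantly $\aleph_0$, constantly $\infty$, or a nondecreasing sequence of uncountable cardinals. In the last case the theory can be taken simple.
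\end{thm}

\begin{proof}
The sequence $(\kappa^n_{\sct})_n$ is nondecreasing, so necessity follows from Theorem \ref{thm:countable}(1) and Fact \ref{fact:CR}. The constant $\aleph_0$ is attained by any supersimple theory of infinite rank, by Theorem \ref{thm:countable}(2). The constant $\infty$ is attained by dense linear orders. The remaining case is Proposition \ref{prop:variables}.
\end{proof}

For example, there are simple theories with $\kappa^1_{\sct}=\aleph_1$ and $\kappa^2_{\sct}$ arbitrarily large.

\begin{rem}
The equality $\kappa^1_{\sct}=\kappa^2_{\sct}$ can fail for infinite values in a stable theory as well. By \cite{Sh572} there is $f:[\omega_2]^2\to2$ such that, for each $\epsilon<2$, any family of $\aleph_2$ disjoint finite subsets of $\omega_2$ has members $s<t$ with $f(\{\alpha,\beta\})=\epsilon$ for all $\alpha\in s$ and $\beta\in t$. Let $\K_\epsilon$ be the class of graphs all of whose edges have color $\epsilon$; the theory $T_{\K_\epsilon}$ is a variant of the example in \cite{Ra}. Neither class has an obstruction of length $\omega_2$. By Proposition \ref{prop:TK}(3), the disjoint union of $T_{\K_0}$ and $T_{\K_1}$ has $\kappa^1_{\sct}\leq\aleph_2$. But with one variable in each component, the formulas $g_\alpha(x_0)=\eta\wedge g_\alpha(x_1)=\eta$ form an sct-pattern of depth $\aleph_2$, since every edge is forbidden in one of the two classes.
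\end{rem}

\section{Existence of the generic theories}\label{sec:generic}

\begin{lem}\label{lem:generic}
Each of $S_I$, $S_\K$ and $S_{\bar\lambda}$ has a generic completion. For $S_I$ and $S_\K$ it is stable.
\end{lem}

\begin{proof}
Let $S$ be one of these theories. For each $w$, the size of an $L_w$-substructure is bounded in terms of the number of its generators. So (G2) is expressed by first-order axioms. Let $T$ consist of these and $S$.

We first show that every $M\models S$ extends to a model of $T$. The functions go down in a strict partial order on the sorts, so a finite extension of models of $S_w$ is a succession of one-point extensions. By a chain argument, it suffices to realize in an extension of $M$ a given $A\cup\{u\}\models S_w$, where $A$ is a finite $L_w$-substructure of $M$.

\textbf{Case 1.} $S$ is $S_I$ or $S_\K$, and $u\in P_\beta$. Put $u_\beta=u$ and consider $\gamma<\beta$. If $\gamma\leq\alpha<\beta$ for some $\alpha\in w$, let $u_\gamma$ be the image in $P_\gamma(M)$ of $\pi_{\alpha\beta}(u)$. This does not depend on $\alpha$, as $w$ is closed under meets. Otherwise let $u_\gamma$ be a new point. Put $\pi_{\gamma\delta}(u_\delta)=u_\gamma$ for $\gamma<\delta\leq\beta$.

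\textbf{Case 2.} $S$ is $S_\K$ and $u\in X$. Leave $g_\alpha(u)$ undefined for $\alpha\notin w$.

\textbf{Case 3.} $S$ is $S_{\bar\lambda}$. Use new points for any unspecified values $g_\alpha(u)$, and add no relations beyond those of $M$ and $A\cup\{u\}$.

In each case we get a model of $S$, as required. By the axioms of $T$, the isomorphisms between finite $L_w$-substructures of two models, including the empty one, form a back-and-forth system. So $T$ is complete and satisfies (G1).

Each instance of an axiom of $S$ concerns only the closure of one element, or the closure of one tuple satisfying some $R_\alpha$. Hence the disjoint union of two models of $S$ over a common substructure, with no added relations, is a model of $S$. With quantifier elimination and saturation, this gives (G3).

For (G4), let $(B_k)_{k<\omega}$ be indiscernible over $B\cap C$ with $B_0=B$, and let $f_k:B\to B_k$ be the natural isomorphisms. By indiscernibility, $f_k(b)=f_l(b')$ implies $b=b'$. Adjoin to $\bigcup_kB_k$ a disjoint copy $C'$ of $C\setminus B$. Use $f_k$ to copy the structure of $C\cup B$ onto $C'\cup B_k$, and add no other relations. These copies agree where they overlap. By the form of the axioms noted above, the result is a model of $S$. Embedding it over $\bigcup_kB_k$ realizes all the conjugates of $\tp(C/B)$ along the sequence at once.

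Finally, the symbols of $S_I$ and $S_\K$ are all unary. By (G1) there are at most $|A|+\aleph_0$ types in $L_w$ over any set $A$. So every finite reduct is stable, and hence so is $T$.
\end{proof}

\begin{rem}\label{rem:sorts}
To obtain one-sorted examples, first add an infinite sort with no structure. All the proofs above are unchanged, its elements being treated like the other elements outside $X$ or $\bigcup_tX_t$. Then take the disjoint union of the sorts, with a predicate for each sort except the new one, and with functions replaced by their graphs. A saturated model of the resulting theory $T'$ is again such a union, and its definable subsets of a product of the original sorts are those of $T$. Thus stability and simplicity are preserved, and each of the patterns constructed above is a pattern in $T'$. Conversely, in an indiscernible pattern of $T'$, all paths are realized in one product of sorts, possibly including the new one. Restricting the formulas to that product gives a pattern in $T$ of the same kind and depth, in the same number of variables.
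\end{rem}

\begin{thebibliography}{99}

\bibitem{Ch} A. Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic 165 (2014), 695--723.

\bibitem{CR} A. Chernikov and N. Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. 16 (2016), 1650009; arXiv:1505.00454.

\bibitem{Ga} F. Galvin, \emph{Chain conditions and products}, Fund. Math. 108 (1980), 33--48.

\bibitem{Ka} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{KKS} B. Kim, H.-J. Kim and L. Scow, \emph{Tree indiscernibilities, revisited}, Arch. Math. Logic 53 (2014), 211--232.

\bibitem{Ku} K. Kunen, \emph{Some applications of iterated ultrapowers in set theory}, Ann. Math. Logic 1 (1970), 179--227.

\bibitem{Mi79} W. Mitchell, \emph{Ramsey cardinals and constructibility}, J. Symbolic Logic 44 (1979), 260--266.

\bibitem{Mi99} W. Mitchell, \emph{J\'onsson cardinals, Erd\H{o}s cardinals, and the core model}, J. Symbolic Logic 64 (1999), 1065--1086.

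\bibitem{Ra} N. Ramsey, \emph{Invariants related to the tree property}, arXiv:1511.06453.

\bibitem{Sh} S. Shelah, \emph{Classification Theory and the Number of Nonisomorphic Models}, second edition, North-Holland, 1990.

\bibitem{Sh572} S. Shelah, \emph{Colouring and non-productivity of $\aleph_2$-c.c.}, Ann. Pure Appl. Logic 84 (1997), 153--174.

\bibitem{Wa} F. O. Wagner, \emph{Simple Theories}, Kluwer, 2000.

\end{thebibliography}

\end{document}
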